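\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\fkP}{\mathfrak{P}}
\newcommand{\fkq}{\mathfrak{q}}
\def\Ann{\operatorname{Ann}}
\def\Ass{\operatorname{Ass}}
\def\height{\operatorname{ht}}
\def\gr{\operatorname{gr}}
\def\Tor{\operatorname{Tor}}
\def\ardeg{\operatorname{arith-deg}}

\begin{document}

\title[Sequential Cohen-Macaulayness and Hilbert coefficients]{A short proof of the Hilbert coefficient criterion for sequentially Cohen-Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

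\begin{abstract}
Cuong, Goto and Truong characterized sequentially Cohen-Macaulay modules by equalities between Hilbert coefficients and arithmetic degrees. We give a short proof of their theorem which uses no superficial elements or hyperplane sections. Vasconcelos' Vanishing Conjecture for modules is proved directly on the way, without induction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\neq 0$ be a finitely generated module of dimension $d$ over a Noetherian local ring $(R,\fkm,k)$, and let $\fkq\subseteq\fkm$ be an ideal with $\ell(M/\fkq M)<\infty$. For large $n$, the length of $M/\fkq^{n+1}M$ is given by the Hilbert-Samuel polynomial
$$p_M(n)=\sum_{i=0}^d(-1)^ie_i(\fkq,M)\binom{n+d-i}{d-i},$$
and this expansion defines the Hilbert coefficients $e_i(\fkq,M)$. One calls $M$ \emph{unmixed} if $\dim\hat R/\fkP=d$ for every associated prime $\fkP$ of the completion $\hat M$. Vasconcelos \cite{V} conjectured the following statement for $M=R$.

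\medskip\noindent
{\bf The Vanishing Theorem.} If $M$ is unmixed, $d>0$, and $e_1(\fkq,M)=0$ for a parameter ideal $\fkq$ of $M$, then $M$ is Cohen-Macaulay.

\medskip\noindent
It was proved for rings by Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos \cite{GGHOPV1}, and for modules in \cite{MSV} and \cite[Theorem 3.1]{GGHOPV2}. Cuong, Goto and Truong \cite[Theorem 4.5]{CGT} extended it to a characterization of sequentially Cohen-Macaulay modules. Their result is Theorem \ref{main} below, and our object is to simplify its proof.

The proof in \cite{CGT} is an induction on $d$. It chooses a special superficial element $x$ by means of a finiteness result of Goto and Nakamura \cite{GN}, compares the dimension filtrations of $M$ and $M/xM$, and returns to $M$ by local cohomology. As the two filtrations match only up to modules of finite length, the induction has to carry a larger class of filtrations. The proofs of the Vanishing Theorem in \cite{GGHOPV1} and \cite{GGHOPV2} are also inductions through superficial elements. They need the finite generation of $H^1_\fkm(M)$, obtained from \cite{GN} or from an embedding of $\hat M$ in a free module over a Gorenstein ring.

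We use none of these tools. A composition series of $M/\fkq M$ filters the associated graded module by cyclic modules over $k[T_1,\ldots,T_d]$. If $e_1(\fkq,M)=0$, each factor is free or has codimension at least two, and the generator of a factor of the second kind lifts to an element of $\hat M$ whose support has dimension at most $d-2$. This proves the Vanishing Theorem. To my knowledge this argument is new, although lifting through successive thickenings by the vanishing of an $H^1$ is a standard device, and its use against embedded components is in the spirit of Hironaka's lemma and of \cite{K}.

The main theorem then follows by removing the Cohen-Macaulay quotients of the dimension filtration from the top, until the first one that is not Cohen-Macaulay is reached. The exact sequence which permits the removal is known; see \cite[Section 4]{CT} and \cite[Proposition 4.3]{CGT}. The closest precedent is \cite[Corollary 3.5]{GGHOPV2}, where it is combined with the Vanishing Theorem for the top quotient.

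Section 2 contains the definitions and two standard facts on the dimension filtration. In Section 3 we compare Hilbert coefficients with arithmetic degrees and prove the Vanishing Theorem. Section 4 deduces the characterization. The proofs rely only on textbook results, found in \cite{BH} and \cite{Ma}.

\section{The dimension filtration}

We keep the notation $R$, $M$, $d$ throughout. The zero module has dimension $-\infty$, and the zero polynomial has degree $-\infty$. When $d>0$, we write $U_M(0)$ for the largest submodule of $M$ of dimension less than $d$.

\begin{dfn}[\cite{Sc}, \cite{CN}]
Put $D_0=M$, and put $D_{i+1}=U_{D_i}(0)$ as long as $d_i=\dim D_i$ is positive. The resulting chain
$$M=D_0\supset D_1\supset\ldots\supset D_s=H^0_\fkm(M)$$
is the \emph{dimension filtration} of $M$. A system of parameters $x_1,\ldots,x_d$ of $M$, and the ideal it generates, are \emph{distinguished} if $x_jD_i=0$ whenever $j>d_i$.
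\end{dfn}

We set $\Lambda(M)=\{d_0,\ldots,d_{s-1}\}$, which is the set of positive dimensions of submodules of $M$, and $\calD_i=D_i/D_{i+1}$ for $i<s$. By the maximality of $D_{i+1}$, we have $\dim R/\fkp=d_i$ for all $\fkp\in\Ass\calD_i$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[$(1)$] $M$ has a distinguished system of parameters.
\item[$(2)$] If $R$ is a homomorphic image of a Cohen-Macaulay local ring, then every $\calD_i$ is unmixed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We choose $x_d,\ldots,x_1$ in this order. Suppose that $L=M/(x_{j+1},\ldots,x_d)M$ has dimension $j\geq1$, and let $D_i$ be the first term with $d_i<j$. No prime $\fkp$ with $\dim R/\fkp=j$ contains $\fkm\cap\Ann D_i$. So prime avoidance gives $x_j\in\fkm\cap\Ann D_i$ with $\dim L/x_jL=j-1$.

(2) We may take $R$ to be Cohen-Macaulay. An associated prime $\fkP$ of $\hat\calD_i$ belongs to $\Ass(\hat R/\fkp\hat R)$ for some $\fkp\in\Ass\calD_i$ \cite[Theorem 23.2]{Ma}. Let $\underline y$ be a regular sequence in $\fkp$ of length $\height\fkp$. Then $R/\fkp$ embeds in $R/(\underline y)$, which is Cohen-Macaulay of dimension $d_i$. Hence $\fkP$ is associated to the Cohen-Macaulay module $\hat R/(\underline y)\hat R$, and $\dim\hat R/\fkP=d_i$.
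\end{proof}

\section{Arithmetic degrees and the first Hilbert coefficient}

\begin{dfn}[\cite{BM}, \cite{CGT}, \cite{CLT}]
The \emph{$j$-th arithmetic degree} of $M$ with respect to $\fkq$ is
$$\ardeg_j(\fkq,M)=\sum_{\fkp\in\Ass M,\ \dim R/\fkp=j}\ell\big(H^0_{\fkp R_\fkp}(M_\fkp)\big)\,e_0(\fkq,R/\fkp),$$
and the \emph{adjusted Hilbert-Samuel polynomial} is
$$\Delta_M(n)=p_M(n)-\sum_{j\geq0}\ardeg_j(\fkq,M)\binom{n+j}{j}.$$
\end{dfn}

The associativity formula for multiplicities says that $\ardeg_d(\fkq,M)=e_0(\fkq,M)$. Thus $\deg\Delta_M\leq d-1$. In particular, $\Delta_L=0$ for every module $L$ of finite length. Coefficients of polynomials will always be taken in the basis $\binom{n+j}{j}$, $j\geq 0$.

The first lemma collects known computations; compare \cite[Lemma 3.4 and Proposition 4.3]{CGT}.

\begin{lem}\label{top}
Let $d>0$ and let $\fkq=(x_1,\ldots,x_d)$ be a parameter ideal of $M$. Put $U=U_M(0)$ and $N=M/U$.
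\begin{enumerate}
\item[$(1)$] The coefficient of $\binom{n+d-1}{d-1}$ in $\Delta_M$ is $-e_1(\fkq,N)$.
\item[$(2)$] If $N$ is Cohen-Macaulay, then $\Delta_M=\Delta_U$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $U_\fkp=0$ if $\dim R/\fkp=d$, and $H^0_{\fkp R_\fkp}(N_\fkp)=0$ if $\dim R/\fkp<d$. So $\ardeg_j(\fkq,M)$ equals $e_0(\fkq,N)$ for $j=d$, and $\ardeg_j(\fkq,U)$ for $j<d$. Let $r(n)$ be the length of the kernel $(U\cap\fkq^{n+1}M)/\fkq^{n+1}U$ of the first map in the exact sequence
$$U/\fkq^{n+1}U\to M/\fkq^{n+1}M\to N/\fkq^{n+1}N\to0.$$
For large $n$ we obtain
$$\Delta_M(n)=\Big[p_N(n)-e_0(\fkq,N)\binom{n+d}{d}\Big]+\Delta_U(n)-r(n).$$

(1) By the Artin-Rees lemma there is $c$ such that $0\leq r(n)\leq p_U(n)-p_U(n-c)$ for large $n$. Since $\dim U\leq d-1$, both $\Delta_U$ and the polynomial which eventually agrees with $r$ have degree at most $d-2$. So only the bracket contributes to the coefficient in question.

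(2) The sequence $x_1,\ldots,x_d$ is $N$-regular, so $\gr_\fkq(N)\cong(N/\fkq N)[T_1,\ldots,T_d]$ and the bracket is zero. Let $B=R[T_1,\ldots,T_d]$ act on $M$ through $T_j\mapsto x_j$. The module $\Tor_1^B(B/(\underline T),N)$ is the Koszul homology $H_1(\underline x;N)=0$. As $B/(\underline T)^{n+1}$ has a finite filtration with factors $B/(\underline T)$, we get $\Tor_1^B(B/(\underline T)^{n+1},N)=0$. Hence $r(n)=0$.
\end{proof}

We come to the Vanishing Theorem, which is the heart of the matter. The inequality in its statement is due to Mandal, Singh and Verma \cite[Theorem 3.5]{MSV}.

\begin{theorem}\label{vanishing}
Let $d>0$ and let $\fkq=(x_1,\ldots,x_d)$ be a parameter ideal of $M$. Then $e_1(\fkq,M)\leq0$. If $M$ is unmixed and $e_1(\fkq,M)=0$, then $M$ is Cohen-Macaulay.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. Put $B=R[T_1,\ldots,T_d]$ and $P=B/\fkm B=k[T_1,\ldots,T_d]$. With $T_j$ acting as $x_j$, the module $G=\gr_\fkq(M)$ is a graded $B$-module generated by its degree zero part $M/\fkq M$. Take a composition series $0=L_0\subset\ldots\subset L_\lambda=M/\fkq M$ and put $G^i=BL_i$. Then $G^\lambda=G$, and $G^i/G^{i-1}$ is killed by $\fkm$ and generated by one non-zero element of degree zero. So $G^i/G^{i-1}\cong P/J_i$ for a proper homogeneous ideal $J_i$, and
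$$\ell(M/\fkq^{n+1}M)=\sum_{i=1}^\lambda\dim_k(P/J_i)_{\leq n}.$$
A summand with $J_i=0$ equals $\binom{n+d}{d}$. Any other summand is eventually a polynomial of degree $\dim P/J_i\leq d-1$ with positive leading coefficient. Therefore $e_0(\fkq,M)$ is the number of indices with $J_i=0$, and $e_1(\fkq,M)\leq0$, with equality only if $\dim P/J_i\leq d-2$ whenever $J_i\neq0$.

Assume that $e_1(\fkq,M)=0$. If all $J_i$ are zero, then $e_0(\fkq,M)=\ell(M/\fkq M)$, so $M$ is Cohen-Macaulay \cite[Section 4.7]{BH}. Suppose that $J_t\neq0$ for some $t$. We shall find $0\neq z\in M$ with $\dim Rz\leq d-2$, so that $M$ is not unmixed.

Let $I\subset B$ be the preimage of the intersection of the non-zero ideals $J_i$. Then $\dim B/I\leq d-2$, so $IP$ has grade at least two and $H^1_I(P)=0$. The factors $P/J_i$ with $J_i\neq0$ are killed by $I$, so $H^1_I$ vanishes on them too. Consequently
$$H^1_I(G^i)=0\quad\text{for all }i.$$
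In particular, the graded map $H^0_I(G^t)\to H^0_I(P/J_t)=P/J_t$ is onto. Lifting $1$, we get a non-zero element $z_1\in H^0_I(G)$ of degree zero.

Put $\fkq^n=R$ for $n\leq0$, and consider for $c\geq1$ the graded $B$-modules
$$E^c=\bigoplus_{n\in\mathbb Z}\fkq^nM/\fkq^{n+c}M,$$
where $T_j$ multiplies by $x_j$ and raises the degree by one. We have $E^1=G$, the degree zero part of $E^c$ is $M/\fkq^cM$, and the natural projections give exact sequences
$$0\to G(c)\to E^{c+1}\to E^c\to0.$$
Since $H^1_I(G)=0$, each map $H^0_I(E^{c+1})\to H^0_I(E^c)$ is onto. Thus $z_1$ lifts successively to elements $z_c\in H^0_I(E^c)$ of degree zero. Together they define a non-zero element
$$z\in\varprojlim M/\fkq^cM=M.$$

By the Artin-Rees lemma, we can fix $c\geq 1$ with $Rz\cap\fkq^{n+c}M\subseteq\fkq^{n+1}z$ for all $n\geq0$. Choose $v\geq 1$ with $I^vz_c=0$. For every form $f\in I^v$ of degree $n$ we then have
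$$f(x_1,\ldots,x_d)z\in Rz\cap\fkq^{n+c}M\subseteq\fkq^{n+1}z.$$
This says that $I^v$ kills the generator of the cyclic $B$-module $\gr_\fkq(Rz)$. Hence $\dim Rz=\dim\gr_\fkq(Rz)\leq\dim B/I\leq d-2$.
\end{proof}

\section{Characterization of sequentially Cohen-Macaulay modules}

The following notion goes back to Stanley \cite{St} in the graded setting.

\begin{dfn}[\cite{Sc}, \cite{CN}]
The module $M$ is \emph{sequentially Cohen-Macaulay} if it has a filtration $M=M_0\supset\ldots\supset M_t$ with strictly decreasing dimensions, Cohen-Macaulay quotients $M_i/M_{i+1}$, and $\dim M_t\leq0$.
\end{dfn}

A Cohen-Macaulay module has no non-zero submodule of smaller dimension, so in such a filtration $M_{i+1}=U_{M_i}(0)$ whenever $\dim M_i>0$. Thus $M$ is sequentially Cohen-Macaulay exactly when $\calD_0,\ldots,\calD_{s-1}$ are all Cohen-Macaulay. The degree of $\Delta_M$ locates the first failure.

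\begin{prop}\label{degree}
Let $R$ be a homomorphic image of a Cohen-Macaulay local ring and $\fkq$ a distinguished parameter ideal of $M$. If $M$ is sequentially Cohen-Macaulay, then $\Delta_M=0$. Otherwise, let $i$ be the least index such that $\calD_i$ is not Cohen-Macaulay. Then $\Delta_M$ has degree $d_i-1$ and positive leading coefficient.
\end{prop}

\begin{proof}
Let $x_1,\ldots,x_d$ be a distinguished system generating $\fkq$, and let $h<s$. Modulo $\Ann D_h$, the ideal $\fkq$ equals $(x_1,\ldots,x_{d_h})$. The latter is therefore a parameter ideal of $D_h$, and it gives the same Hilbert-Samuel polynomials and arithmetic degrees as $\fkq$ on all subquotients of $D_h$. So Lemma \ref{top} applies to $D_h$, and Theorem \ref{vanishing} applies to $\calD_h$.

By Lemma \ref{top}(2), $\Delta_{D_h}=\Delta_{D_{h+1}}$ whenever $\calD_h$ is Cohen-Macaulay. In the first case this gives $\Delta_M=\Delta_{D_s}=0$. In the second it gives $\Delta_M=\Delta_{D_i}$. This polynomial has degree at most $d_i-1$, and its coefficient in that degree is $-e_1(\fkq,\calD_i)$ by Lemma \ref{top}(1). Since $\calD_i$ is unmixed by Lemma \ref{basic}(2) and is not Cohen-Macaulay, Theorem \ref{vanishing} shows that this coefficient is positive.
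\end{proof}

The theorem of Cuong, Goto and Truong can now be read off.

\begin{theorem}\label{main}
For a finitely generated module $M$ of dimension $d$ over a homomorphic image $R$ of a Cohen-Macaulay local ring, these conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $M$ is sequentially Cohen-Macaulay.
\item[$(2)$] Every distinguished parameter ideal $\fkq$ of $M$ satisfies
$$e_j(\fkq,M)=(-1)^j\ardeg_{d-j}(\fkq,M)\quad\text{for }j=0,\ldots,d.$$
\item[$(3)$] Every distinguished parameter ideal $\fkq$ of $M$ satisfies
$$e_{d-j+1}(\fkq,M)=(-1)^{d-j+1}\ardeg_{j-1}(\fkq,M)\quad\text{for all }j\in\Lambda(M).$$
\item[$(4)$] Some distinguished parameter ideal $\fkq$ of $M$ satisfies the equalities in $(3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The coefficient of $\binom{n+j}{j}$ in $\Delta_M$ is
$$(-1)^{d-j}e_{d-j}(\fkq,M)-\ardeg_j(\fkq,M).$$
So the equalities in (2) say that $\Delta_M=0$, and those in (3) say that its coefficients in degrees $d_0-1,\ldots,d_{s-1}-1$ vanish. Proposition \ref{degree} therefore gives both $(1)\Rightarrow(2)$ and $(4)\Rightarrow(1)$. The implication $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(4)$ holds by Lemma \ref{basic}(1).
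\end{proof}

We also recover \cite[Corollaries 4.7 and 4.9]{CGT}.

\begin{cor}
If $d>0$, then $e_1(\fkq,M)\leq-\ardeg_{d-1}(\fkq,M)$ for every parameter ideal $\fkq$ of $M$. When $R$ is a homomorphic image of a Cohen-Macaulay local ring, equality holds if and only if $M/U_M(0)$ is Cohen-Macaulay.
\end{cor}

\begin{proof}
Lemma \ref{top}(1) reads $e_1(\fkq,M)+\ardeg_{d-1}(\fkq,M)=e_1(\fkq,\calD_0)$. The right side is zero if $\calD_0$ is Cohen-Macaulay. The rest follows from Theorem \ref{vanishing} and Lemma \ref{basic}(2).
\end{proof}

The hypothesis on $R$ entered only through Lemma \ref{basic}(2), because the element $z$ in the proof of Theorem \ref{vanishing} is found in the completion. We finish by illustrating this with the ring of \cite[Example 4.12]{CGT}.

\begin{ex}
Let $M=S=k[[X,Y,Z,W]]/(XY,XZ,XW)$ and $\fkq=(Y-X,Z,W)$. Then $S/\fkq\cong k[X]/(X^2)$, and the two factors of $\gr_\fkq(S)$ are $P/(T_2,T_3)$ and $P$. Hence $e_1(\fkq,S)=0$, and one can take $z=X$, for which $\dim Sz=1=d-2$. As recalled in \cite{CGT}, $S$ is the completion of a local domain. No non-zero element of that domain has support of dimension less than three.
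\end{ex}

\begin{thebibliography}{GGHOPV2}

\bibitem[BM]{BM} D. Bayer and D. Mumford, \emph{What can be computed in algebraic geometry?}, in: Computational Algebraic Geometry and Commutative Algebra (Cortona, 1991), Cambridge University Press, 1993, 1--48.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CGT]{CGT} N. T. Cuong, S. Goto and H. L. Truong, \emph{Hilbert coefficients and sequentially Cohen-Macaulay modules}, arXiv:1206.5879.

\bibitem[CLT]{CLT} N. T. Cuong, N. T. Long and H. L. Truong, \emph{On Hilbert coefficients and sequentially generalized Cohen-Macaulay modules}, arXiv:2208.09112.

\bibitem[CN]{CN} N. T. Cuong and L. T. Nhan, \emph{Pseudo Cohen-Macaulay and pseudo generalized Cohen-Macaulay modules}, J. Algebra {\bf 267} (2003), 156--177.

\bibitem[CT]{CT} N. T. Cuong and H. L. Truong, \emph{Parametric decomposition of powers of parameter ideals and sequentially Cohen-Macaulay modules}, Proc. Amer. Math. Soc. {\bf 137} (2009), 19--26.

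\bibitem[GGHOPV1]{GGHOPV1} L. Ghezzi, S. Goto, J. Hong, K. Ozeki, T. T. Phuong and W. V. Vasconcelos, \emph{Cohen-Macaulayness versus the vanishing of the first Hilbert coefficient of parameter ideals}, J. London Math. Soc. (2) {\bf 81} (2010), 679--695.

\bibitem[GGHOPV2]{GGHOPV2} L. Ghezzi, S. Goto, J. Hong, K. Ozeki, T. T. Phuong and W. V. Vasconcelos, \emph{The Chern numbers and Euler characteristics of modules}, arXiv:1109.5628.

\bibitem[GN]{GN} S. Goto and Y. Nakamura, \emph{Multiplicity and tight closures of parameters}, J. Algebra {\bf 244} (2001), 302--311.

\bibitem[K]{K} J. Koll\'ar, \emph{Flatness criteria}, J. Algebra {\bf 175} (1995), 715--727.

\bibitem[MSV]{MSV} M. Mandal, B. Singh and J. K. Verma, \emph{On some conjectures about the Chern numbers of filtrations}, J. Algebra {\bf 325} (2011), 147--162.

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

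\bibitem[Sc]{Sc} P. Schenzel, \emph{On the dimension filtration and Cohen-Macaulay filtered modules}, in: Commutative Algebra and Algebraic Geometry (Ferrara), Lecture Notes in Pure and Appl. Math. {\bf 206}, Dekker, 1999, 245--264.

\bibitem[St]{St} R. P. Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, 1996.

\bibitem[V]{V} W. V. Vasconcelos, \emph{The Chern coefficients of local rings}, Michigan Math. J. {\bf 57} (2008), 725--743.

\end{thebibliography}
\end{document}
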